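\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Non-linearities of arbitrary sign and form in low-dimensional Bose-Einstein condensates from transverse driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Arbitrary non-linearities from transverse driving}
\institute{}

\abstract{
Modulating the transverse confinement of a Bose-Einstein condensate is known to rescale its effective cubic non-linearity. We prove that, with one additional beam of fixed profile, transverse driving of a repulsive condensate reproduces any local non-linearity, of either sign, with fidelity arbitrarily close to one. The result holds for the full three-dimensional Gross-Pitaevskii equation at any fixed positive scattering length. It requires no expulsive trap and no measurement, and one protocol serves any compact family of initial states. We discuss bright solitons, the energy cost of reversing the sign, and the time reversal of an interacting condensate.
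}

\begin{document}
\maketitle

Fast frictionless dynamics (FFD) takes a trapped gas from one configuration to another in a short time and leaves no excitations behind \cite{chen10,Muga,review}. Del Campo \cite{dC} showed that FFD in the tightly confined directions of a Bose-Einstein condensate (BEC) tunes the interactions in the remaining ones. This removed the slowness required by an earlier scheme \cite{Staliunas}, which underlies the observation of Faraday waves \cite{Engels}. The effective coupling is the initial one divided by the transverse scaling factors. The non-linearity therefore stays cubic and, as noted in \cite{dC}, keeps its sign. The method also assumes that the transverse motion decouples, and fast modulations often call for an expulsive potential.

Later scaling theories cover anisotropic traps at intermediate coupling in an approximate way \cite{Huang,Mishra,Marinica}, and pulsed mixing of two modes generates new cubic terms \cite{Goldman}. Attractive behaviour is obtained by other means, such as scattering resonances \cite{Chin,Olshanii} or a negative effective mass in a longitudinal lattice \cite{Eiermann}. Non-linearities can also be engineered by measurement and feedback \cite{LS,Hurst}. Controllability theorems for the non-linear Schr\"odinger equation \cite{DP,Nersesyan} steer a given initial state with fields that depend on all the coordinates.

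In this Letter we show that transverse driving controls the sign and the entire functional form of the non-linearity. The only addition to the setting of \cite{dC} is a beam of fixed transverse profile and variable power. A small fraction of the atoms is sent through a non-linear interferometer made of transverse modes. Its output encodes a chosen function of the local density, which is then written on the phase of the rest of the cloud by the repulsion between the two parts. We also prove that reversing the sign has an unavoidable energy cost.

Several ingredients have precedents. Tapping a weak signal to modulate the main one is the principle of electro-optic activation functions \cite{Williamson}, and is related to coherent non-linear feedback \cite{Zhang}. Fast dilations were used for the small-time control of linear Schr\"odinger equations in \cite{BP}. Phase masks and Fourier transforms are known to generate arbitrary mode transformations \cite{Morizur}, and gates are commonly built from product formulae \cite{LB}. The difficulty here is that the interaction acts with one sign only, and that no control resolves the longitudinal coordinate.

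As in \cite{dC}, the starting point is the scaling law \cite{CD,KSS}. Let $r\in\R^D$ be the transverse coordinates and $z\in\R^{3-D}$ the longitudinal ones, with $D=2$ for a cigar and $D=1$ for a pancake. We set $\hbar$, the mass and the initial transverse frequency to one, and write
\begin{equation}
\label{scaling}
\Psi(r,z,t)=\phi(y,z,t)\prod_{j=1}^D\frac{e^{i\dot b_jr_j^2/2b_j}}{\sqrt{b_j}},\qquad y_j=\frac{r_j}{b_j},
\end{equation}
where the scaling factors obey the Ermakov equation
\begin{equation}
\label{ermakov}
\ddot b_j+\om_j^2(t)b_j=b_j^{-3},\qquad b_j(0)=1,\quad \dot b_j(0)=0.
\end{equation}
We use Eq. (\ref{scaling}) as an exact change of variables and make no ansatz for $\phi$.

\section{Effective Gross-Pitaevskii equation with an arbitrary non-linearity}

The order parameter, normalised to one, obeys the 3D Gross-Pitaevskii equation (GPE)
\begin{align}
\label{GPE}
i\partial_t\Psi&=\big[H_z(t)-\tfrac12\Delta_r+V(r,t)+g|\Psi|^2\big]\Psi,\\
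V(r,t)&=\tfrac12\sum_j\om_j^2(t)r_j^2+v(t)w(r),\nonumber
\end{align}
with a constant $g>0$. The Hamiltonian $H_z(t)$ is $-\frac12\Delta_z$ plus a prescribed harmonic potential, which is continuous in time and may vanish. We denote its propagator by $S(t,t')$. The controls are $\om_j(t)$ and the beam power $v(t)$.

The profile $w$ is real, smooth and bounded together with its derivatives. We assume that none of its Taylor coefficients at $r=0$ vanishes. An off-axis Gaussian $w=e^{-|r-r_0|^2}$ qualifies unless a component of $r_0$ is a zero of a Hermite polynomial.

We wish the cloud to follow a target $\Xi=\Phi_0(r)\psi(z,t)$, where $\Phi_0$ is the transverse oscillator ground state and
\begin{equation}
\label{target}
i\partial_t\psi=\big[H_z(t)+f(t,|\psi|^2)\big]\psi .
\end{equation}
We also allow fully three-dimensional targets,
\begin{equation}
\label{target3}
i\partial_t\Xi=\big[H_z(t)-\tfrac12\Delta_r+\tfrac12r^2+f(t,|\Xi|^2)\big]\Xi .
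\end{equation}
The real function $f(t,n)$ is continuous apart from finitely many jumps in $t$, and $\zeta\mapsto f(t,|\zeta|^2)\zeta$ is Lipschitz on bounded subsets of $\C$, uniformly in $t$. This includes every finite combination of positive powers of $n$, with coefficients of either sign.

Let $\|\cdot\|$ be the $L^2$ norm, and let $n_\Psi(z)=\int|\Psi|^2dr$ be the longitudinal density. Let $X$ be the space of functions $\Psi\in H^2(\R^3)$ with $(r^2+z^2)\Psi\in L^2$, that is, the domain of the 3D oscillator with its graph norm.

\emph{Main result. Fix $g>0$, $T>0$ and $f$. Consider a family of normalised targets on $[0,T]$, all given by Eq. (\ref{target}) or all by Eq. (\ref{target3}). Assume that they are continuous in time in $L^2$, that their densities $|\Xi|^2$ have a common bound, and that their initial values form a compact subset of $X$. For every $\delta>0$ there are piecewise constant controls $\om_j(t)>0$ and $v(t)\ge0$, the same for the whole family, such that the solution of Eq. (\ref{GPE}) with $\Psi(0)=\Xi(0)$ satisfies}
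\begin{equation}
\label{main}
\|\Psi(T)-\Xi(T)\|\le\delta,\quad \sup_{t\le T}\int|n_\Psi-n_\Xi|\,dz\le\delta .
\end{equation}

The scheme of \cite{dC} corresponds to Eq. (\ref{target}) with $f=g_{\rm eff}(t)n$, $g_{\rm eff}>0$, in the limit of weak coupling. Here $g$ need not be small. The next four sections prove the result for Eq. (\ref{target}). Equation (\ref{target3}) needs one more step, which is given afterwards.

\section{Elementary operations without expulsive potentials}

Under Eq. (\ref{scaling}) the GPE becomes
\begin{equation}
i\partial_t\phi=\Big[H_z+\sum_j\frac{h_j}{b_j^2}+v\,w_b+\gamma|\phi|^2\Big]\phi ,
\end{equation}
where $h_j=\frac12(-\partial_{y_j}^2+y_j^2)$, $w_b(y)=w(b_1y_1,\dots,b_Dy_D)$ and $\gamma=g/\prod_jb_j$. Note that $e^{-4\pi ih_j}=1$. For a process starting at $t_0$, define the angles $\theta_j=\int_{t_0}^tb_j^{-2}dt'$ and put
$$\phi=\Lambda\phi_I,\qquad \Lambda=S(t,t_0)\,e^{-i\sum_j\theta_jh_j}.$$
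In terms of the variable $\sigma=\int_{t_0}^t(\gamma+v)dt'$,
\begin{equation}
\label{ode}
i\frac{d\phi_I}{d\sigma}=\Lambda^{-1}\,\frac{v\,w_b+\gamma|\Lambda\phi_I|^2}{v+\gamma}\,\Lambda\phi_I .
\end{equation}

The space $X$ is an algebra, because $H^2(\R^3)$ is an algebra of bounded functions. The operators $\Lambda^{\pm1}$ transform positions and momenta linearly, so they are uniformly bounded and strongly continuous on $X$. Within each operation the beam will be on at a single value of $b$. The right-hand side of Eq. (\ref{ode}) is then bounded and Lipschitz on balls of $X$, \emph{uniformly in the speed of the drive}.

We first show that a scaling factor can be reset at negligible cost, using a bang-bang sequence (compare \cite{Salamon}). The function $b_je^{i\theta_j}$ solves the classical oscillator equation. Starting from $\dot b_j=0$, a quarter period at frequency $\Omega$ therefore sends $b_j$ to $1/(\Omega b_j)$, restores $\dot b_j=0$ and adds $\pi/2$ to $\theta_j$. One quarter period at $\Omega$ followed by seven at $\Omega'$ gives the \emph{jump}
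\begin{equation}
b_j\to(\Omega/\Omega')\,b_j,\qquad \theta_j\to\theta_j+4\pi .
\end{equation}
Its duration $\tau$ vanishes as $\Omega\to\infty$ at fixed $\Omega/\Omega'$. By the Cauchy-Schwarz inequality $\int dt/b_j\le\sqrt{4\pi\tau}$. If the axes are reset one at a time, with the beam off, the increment of $\sigma$ vanishes as well. Between jumps, $b_j$ is held constant by the confining frequency $\om_j=b_j^{-2}$.

Each of the following protocols depends on an integer $k\to\infty$. Each starts and ends with $b_j=1$ and $\dot b_j=0$, where $\phi=\Psi$. For given $k$, the jumps are made so fast that they contribute less than $1/k$ in total to the time, to $\sigma$ and to the angles modulo $4\pi$.

i) \emph{Free flight} $S(t,t_0)$. Hold all $b_j=k$ during the interval. Then $\sigma\to0$ and $\theta_j\to0$ modulo $4\pi$.

ii) \emph{Rotation} $e^{-i\theta h_j}$, $0\le\theta\le4\pi$. Hold the single factor $b_j=1/k$ for a time $\theta/k^2$. This adds $g\theta/k$ to $\sigma$.

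iii) \emph{Mask} $e^{-isw_b}$, $s\ge0$. Hold the chosen $b$ for a time $1/k$, with $v=sk$.

iv) \emph{Self-phase} $N_s\Psi=e^{-is|\Psi|^2}\Psi$, $s\ge0$. Hold all $b_j=1/k$ for a time $s/(gk^{D+2})$. This adds $s/k^2$ to $\sigma$ and $s/(gk^D)$ to each angle. Return the angles to multiples of $4\pi$ by rotations, and repeat the cycle $k^2$ times. The rotations are made so fast that their total duration, their total $\sigma$ and the accumulated error in the angles are below $1/k$.

In i) and ii) the total $\sigma$ vanishes, so $\phi_I$ is unchanged in the limit and $\Lambda$ tends to the stated operator. In iii) and iv) the total $\sigma$ tends to $s$. Outside a set of values of $\sigma$ of vanishing length, $\Lambda^{\pm1}\to1$ strongly and uniformly in $\sigma$. There the right-hand side of Eq. (\ref{ode}) converges to $w_b\phi_I$ or to $|\phi_I|^2\phi_I$, uniformly on the limiting trajectory, which is compact in $X$. Gronwall's inequality then shows that the solution exists for large $k$ and converges in $X$, uniformly in $\sigma$.

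The same estimate applies if the initial state and $t_0$ depend on $k$ and converge. The protocols can therefore be concatenated, and the convergence is uniform on compact subsets of $X$. Operations ii)--iv) take a vanishing time. Moreover $n_\Psi=n_{S\phi_I}$ at all times. Hence, in the limit, $n_\Psi$ stays constant throughout ii)--iv) and follows the linear evolution throughout i), uniformly in $L^1$.

\section{Addressing a single transverse mode}

We call a finite product of the ideal operations ii)--iv) a \emph{circuit}. A continuous map on $L^2(\R^3)$ is \emph{accessible} if, on every compact subset of $L^2$, it is a uniform limit of circuits. We shall use three facts about a compact set $\mathcal K\subset L^2$.

(a) If $B$ is continuous, then $\|B\Psi'-B\Psi\|$ is uniformly small for $\Psi\in\mathcal K$ and any $\Psi'$ close enough to $\Psi$. Products of accessible maps are thus accessible: one approximates the last factor first, and then the preceding ones to the accuracy it demands.

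(b) Bounded operators that converge strongly do so uniformly on $\mathcal K$. In particular, the tail of the expansion in a basis of transverse modes is uniformly small.

(c) Let $a(z)\in\C^m$ collect finitely many mode amplitudes. The norm carried by the region $|a|^2\notin[n_1,n_2]$ vanishes uniformly on $\mathcal K$ as $n_1\to0$ and $n_2\to\infty$, by Dini's theorem with a continuous cut-off. Pointwise maps that conserve $|a|$ therefore need only be compared on such a window. If continuous, they define continuous maps on $L^2$, by dominated convergence.

\emph{Every unitary acting on the transverse coordinates is accessible.} Let $\mathfrak g$ be the set of self-adjoint transverse operators $A$ such that $e^{-isA}$ is accessible for all real $s$. It contains $h=\sum_jh_j$. Trotter's formula states that $(e^{-isA/m}e^{-isB/m})^m\to e^{-is(A+B)}$ strongly if $A+B$ is essentially self-adjoint on the common domain \cite{RS}. It makes $e^{-is(h+w_b)}$ accessible for $s\ge0$. The spectrum of $h+w_b$ is discrete, so this propagator tends strongly to the identity along a sequence $s\to\infty$ \cite{BL}. Negative $s$ are thus accessible too. Applying Trotter's formula to $h+w_b$ and $-h$ gives $w_b\in\mathfrak g$.

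The functions of $y$ in $\mathfrak g$ form a real vector space that is closed under pointwise limits. Differentiating $w_b$ with respect to the $b_j$ and letting $b\to0$ produces $y^\alpha\partial^\alpha w(0)$ for every multi-index $\alpha$. By the assumption on $w$, $\mathfrak g$ contains all real polynomials. It then contains all real continuous functions, and the indicator function $1_Q$ of any cube. Conjugation with the Fourier transform $e^{-i\pi h/2}$ adds the real continuous functions of momentum. Among them is the convolution $C$ with a real, even, smooth function of compact support that equals one on a large ball.

The bounded elements of $\mathfrak g$ are closed under sums and under $i[\cdot,\cdot]$, by the Lie product formulae. For disjoint cubes $Q,Q'$ and a large enough ball,
\begin{equation}
i\big[1_Q,i[1_{Q'},C]\big]=|1_Q\ra\la1_{Q'}|+|1_{Q'}\ra\la1_Q| .
\end{equation}
A further commutator with $1_Q$ gives $i|1_Q\ra\la1_{Q'}|+{\rm h.c.}$ For $m$ disjoint cubes these operators generate $SU(m)$ on the span of the indicators. Any finite orthonormal set and its image under a given unitary can be approximated by orthonormal step functions on a common grid, with more cubes than functions. An element of $SU(m)$ maps one approximating set to the other. The given unitary is thus a strong limit of accessible ones, and (b) proves the claim.

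Next, for a normalised transverse mode $u$, write $\Psi=a(z)u+\Psi_\perp$ with $a=\int u^*\Psi\,dr$, and define
\begin{equation}
\label{gate}
K_u[F]\Psi=e^{-iF(|a|^2)}a\,u+\Psi_\perp .
\end{equation}
We call the case $F(n)=sn$ a Kerr gate of strength $s$.

\emph{Every Kerr gate with $s\ge0$ is accessible.} The idea is to give $u$ a flat profile and to dilute the other modes. Complete $u=u_0$ to an orthonormal basis $u_0,u_1,\dots$, with amplitudes $a_l$. Take disjoint cubes $Q,Q_1,\dots,Q_m$, the first of volume one and the others of volume $\mathcal V$. Let $U$ be a unitary that maps $u_0$ to $1_Q$ and $u_l$ to $1_{Q_l}/\sqrt{\mathcal V}$ for $1\le l\le m$. Then
$$U\Psi=a_01_Q+\chi+\xi ,$$
where $\chi$ comes from the modes $1,\dots,m$. By (b), $\|\xi\|$ is uniformly small on $\mathcal K$ for large $m$, whatever $\mathcal V$ is.

We compare $N_sU\Psi$ with $N_s(a_01_Q)+\chi+\xi$, which is the image under $U$ of the output of the Kerr gate. For $r\in Q$ the difference is small by (a), applied to $N_s$ and the compact set of functions $a_01_Q$. For $r\notin Q$ its modulus is at most
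$$|\chi+\xi|\min(2,s|\chi+\xi|^2)\le4|\xi|+2|\chi|\min(2,4s|\chi|^2).$$
The squared norm of the last term is
$$4\sum_{l=1}^m\int|a_l|^2\min\big(2,4s|a_l|^2/\mathcal V\big)^2dz,$$
which by (c) vanishes uniformly as $\mathcal V\to\infty$. Choosing first $m$ and then $\mathcal V$, the accessible map $U^{-1}N_sU$ approximates the Kerr gate on $\mathcal K$.

\section{Nearly sudden phase shifts of either sign}

The central step is that \emph{$K_u[F]$ is accessible for every real continuous $F$.}

We first obtain a cross-phase modulation. Let $u$ and $u_p$ be orthonormal modes with amplitudes $a$ and $a_p$, and let $0<\rho<1$. Consider the Kerr gates on the three modes $\sqrt\rho\,u+e^{2\pi il/3}\sqrt{1-\rho}\,u_p$, $l=0,1,2$. At each $z$ they are Hamiltonian flows on $\C^2$, generated by half the fourth power of the modulus of the corresponding amplitude. The average of the three Hamiltonians is
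\begin{equation}
\tfrac12\rho^2|a|^4+2\rho(1-\rho)|a|^2|a_p|^2+\tfrac12(1-\rho)^2|a_p|^4 .
\end{equation}
Rapid alternation of the three gates converges to the flow of this average, uniformly on balls of $\C^2$. By (c) that flow is accessible. After a time $s\ge0$ it has conserved both moduli and multiplied $a$ by
\begin{equation}
\label{cross}
\exp\big\{-is\big[2\rho(1-\rho)|a_p|^2+\rho^2|a|^2\big]\big\}.
\end{equation}
For small $\rho$, a weakly populated probe $u_p$ can dominate the phase of $u$.

Now fix $F$ and a window $0<n_1\le n\le n_2$. Adding a multiple of $2\pi$ to $F$ does not change the gate, so we may assume $F>0$ on the window. By the Weierstrass theorem, $\sqrt{F(n)/n}$ is there a uniform limit of trigonometric polynomials of period $2\pi/\ell>n_2$. Shifting all the frequencies does not affect the modulus. By (c) it is thus enough to treat
\begin{equation}
\label{Fq}
F(n)=n|q(n)|^2,\qquad q(n)=\sum_{l=1}^mc_l\,e^{-il\ell n}.
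\end{equation}
Omit the terms with $c_l=0$, and set $A=\sum_l|c_l|$ and $p_l=|c_l|/A$. Let $u_1,\dots,u_m$ be orthonormal auxiliary modes, orthogonal to $u$ and for the moment empty. Let $u$ have amplitude $\psi$, and put $n=|\psi|^2$. For $0<\eta<1$ we proceed in three steps.

1) Apply a unitary on the span of these modes that maps $u$ to $\sqrt{1-\eta^2}\,u+\eta\sum_l\sqrt{p_l}\,u_l$.

2) Apply to each $u_l$ a Kerr gate of strength $l\ell/(\eta^2p_l)$. Its amplitude becomes $\eta\sqrt{p_l}\,\psi e^{-il\ell n}$. The normalised mode $u_p=\sum_lc_l^*u_l/(A\sqrt{p_l})$ then has the amplitude
\begin{equation}
a_p=\eta\,\psi\,q(n)/A .
\end{equation}

3) Apply Eq. (\ref{cross}) to $u$ and $u_p$, with $\rho=\eta^3$ and $s=A^2/[2\rho(1-\rho)\eta^2]$.

The final amplitude of $u$ is exactly
\begin{equation}
\label{out}
\sqrt{1-\eta^2}\,e^{-iF(n)-i\beta n}\psi,\qquad \beta=\frac{A^2\eta(1-\eta^2)}{2(1-\eta^3)},
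\end{equation}
and the auxiliary modes hold the density $\eta^2n$. At each $z$ the output differs from that of $K_u[F]$ by at most $\eta(2+A^2n/2)|\psi|$. By (c) the error vanishes uniformly on compact sets as $\eta\to0$.

It remains to allow for populated auxiliary modes. The three steps define a continuous map of the $m+1$ amplitudes, which does not depend on the choice of the $u_l$, and they leave all other modes untouched. Once $q$ and $\eta$ are fixed, we pick the $u_l$ far out in a basis containing $u$. By (b) their initial amplitudes are then as small as we wish on $\mathcal K$, and (a) completes the argument.

Three transverse modes already give attraction over a finite range of densities. For $m=2$ and $c_1=c_2=A/2$ one finds $F=A^2n\cos^2(\ell n/2)$. This decreases with $n$ for $\pi/2\le\ell n<\pi$, although every gate used is repulsive.

\section{Inducing the effective dynamics}

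We now assemble the protocol for Eq. (\ref{target}). Replace $f(t,n)$ by $f(t,\min(n,n_{\max}))$, where $n_{\max}$ bounds $|\psi|^2$ on the family. The targets are unaffected, and $\mathcal F_t(\psi)=f(t,|\psi|^2)\psi$ becomes globally Lipschitz on $L^2$. In particular, the target trajectories fill a compact subset of $L^2$.

Divide $[0,T]$ at the times $t_l=lT/M$. In each slice apply $K_{\Phi_0}[F_l]$, with
\begin{equation}
F_l(n)=\int_{t_l}^{t_{l+1}}f(t,n)\,dt,
\end{equation}
followed by $S(t_{l+1},t_l)$. In the interaction picture the target obeys
\begin{equation}
\label{split}
i\dot\psi_I=S(0,t)\,\mathcal F_t\big(S(t,0)\psi_I\big).
\end{equation}
The sliced evolution solves the same equation with the time in $S$ replaced by $t_l$ on each slice. By strong continuity of $S$, the difference between the two right-hand sides vanishes uniformly on the target trajectories as $M\to\infty$. Gronwall's inequality gives convergence in $L^2$ at all the $t_l$, uniformly on the family. It extends to intermediate times, because the change of the state within one slice also vanishes uniformly.

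Fix a large $M$. Replace the gates by circuits, starting with the last one. Since $S$ is an isometry, (a) allows us to do so with an arbitrarily small change of the state after every gate. Finally, realise the finitely many operations by protocols i)--iv) with a large common $k$, and shorten each free flight by the duration of the preceding circuit. This gives the first bound in Eq. (\ref{main}). The second follows because circuits conserve $n_\Psi$, and because $\int|n_\Psi-n_\Xi|dz\le2\|\Psi-\Xi\|$ for normalised states. This proves the main result for Eq. (\ref{target}).

\section{Bright solitons and the cost of attraction}

Take a cigar without axial trap and $f=-2\kappa n$, with $\kappa>0$. Equation (\ref{target}) has the bright soliton
\begin{equation}
\psi=\sqrt{\kappa/2}\;{\rm sech}(\kappa z)\,e^{i\kappa^2t/2}.
\end{equation}
By the main result, a repulsive gas can maintain this profile for any prescribed time with no external axial force. This may seem to contradict the virial theorem. The resolution is that the few atoms outside the target state carry a large momentum. Precisely, \emph{any transverse drive that achieves Eq. (\ref{main}) for this target satisfies}
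\begin{equation}
\label{cost}
\|\partial_z\Psi(T)\|\ge\kappa^3T\Big(\frac{4}{15\delta}-\frac32\Big)-\kappa .
\end{equation}

To prove it, put $\vartheta=\tanh\kappa z$, $\lambda={\rm sech}^2\kappa z$ and $J={\rm Im}\int\vartheta\,\Psi^*\partial_z\Psi\,dr\,dz$. As $V$ does not depend on $z$, the axial momentum balance of Eq. (\ref{GPE}) reads
$$\dot J=\int\vartheta'\Big(|\partial_z\Psi|^2+\frac g2|\Psi|^4\Big)dr\,dz-\frac14\int\vartheta'''n_\Psi\,dz .$$
Drop the positive interaction term, use $|\partial_z\Psi+\kappa\vartheta\Psi|^2\ge0$ and integrate by parts. With $\vartheta'=\kappa\lambda$ and $\vartheta^2=1-\lambda$,
\begin{align}
\dot J&\ge\int\Big[\kappa(\vartheta\vartheta')'-\kappa^2\vartheta^2\vartheta'-\tfrac14\vartheta'''\Big]n_\Psi\,dz\nonumber\\
&=\kappa^3\int\Big(\tfrac{11}2\lambda^2-4\lambda\Big)n_\Psi\,dz .
\end{align}
For the soliton density $\kappa\lambda/2$ the last integral is $4/15$. Since $|\frac{11}2\lambda^2-4\lambda|\le\frac32$ and $J(0)=0$, the second bound in Eq. (\ref{main}) gives $J(T)\ge\kappa^3T(\frac4{15}-\frac32\delta)$.

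At time $T$ write $\Psi=\Xi+\xi$, with $\|\xi\|\le\delta$. The phase of $\Xi$ is uniform, so
\begin{align*}
J(T)&={\rm Im}\la\vartheta\xi,\partial_z\Psi\ra-{\rm Im}\la\partial_z(\vartheta\Xi),\xi\ra\\
&\le\delta\big(\|\partial_z\Psi\|+\kappa\big),
\end{align*}
where we used $\partial_z(\vartheta\Xi)=\kappa(2\lambda-1)\Xi$. The two bounds on $J(T)$ give Eq. (\ref{cost}).

The axial kinetic energy therefore grows at least as $\delta^{-2}$. In particular, the $L^2$ norm in the main result cannot be replaced by the energy norm.

\section{Quasi-2D and 3D condensates}

The proof above holds for $D=1$ as well as $D=2$. It covers a pancake driven by one trap frequency and a light sheet.

For Eq. (\ref{target3}) we need the map $N[F]\Psi=e^{-iF(|\Psi|^2)}\Psi$, with $F$ of either sign. Let $P$ project on the transverse step functions of a finite grid of cubes $Q$ of volume $\mathcal V$. Apply to each mode $1_Q/\sqrt{\mathcal V}$ the gate (\ref{gate}) with the function $F(n/\mathcal V)$. The product of these gates is the accessible map
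\begin{equation}
\Psi\mapsto N[F](P\Psi)+(1-P)\Psi .
\end{equation}
As the grid is refined and enlarged, $P\to1$ strongly. By (a) and (b), $N[F]$ is accessible. The slicing argument now applies with $e^{-ihT/M}N[F_l]$ in place of $K_{\Phi_0}[F_l]$, and with $e^{-iht}S(t,0)$ in place of $S(t,0)$ in Eq. (\ref{split}). This completes the proof of the main result. With $D=1$, driving along a single axis thus reproduces a 3D condensate with any scattering length, positive or negative, as long as the target density stays bounded. The initial states need not factorise.

As an application, let the longitudinal trap be static and confining. The spectrum of $H_z$ is then discrete, so $e^{iH_z\tau}$ is a strong limit of forward free flights. The backward rotation $e^{ih\tau}$ and the reversed interaction $f=-gn$ are available as well. The slicing argument therefore applies to the undriven GPE with the sign of every term reversed. A single transverse protocol undoes a given period of interacting evolution, to any accuracy, for all initial states in a compact subset of $X$. This echo is slow, since each slice waits for a longitudinal recurrence.

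\section{Discussion and conclusions}

The phase shifts obtained here exhaust what a sudden and frictionless transverse operation can do. Such an operation acts in the same way at each $z$, conserves the density, commutes with a change of global phase and returns the cloud to $\Phi_0$. It must then have the form $\psi\mapsto e^{-iF(|\psi|^2)}\psi$, and every continuous $F$ is accessible.

The result is one of principle within mean-field theory. The interferometer and its error, Eq. (\ref{out}), are explicit, but we have not bounded the number or strength of the pulses in the complete protocol. The GPE requires widths much larger than the scattering length and neglects quantum fluctuations and three-body losses. These conditions will limit the accuracy attainable with a given number of atoms. We do not know whether the exponent in Eq. (\ref{cost}) is optimal, or whether the beam can be dispensed with.

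In conclusion, transverse driving of a repulsive condensate can produce effective interactions of either sign and with any local density dependence, in one, two and three dimensions. The scattering length stays fixed, the harmonic trap remains confining, and no decoupling of the transverse motion is assumed.

\end{document}
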